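\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{probl*}{Problem}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\gd}{g_\mathrm{ds}}
\newcommand{\cg}{\mathrm{cg}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\HFK}{\mathit{HFK}^-}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title[Twisting number can exceed doubly slice genus by any amount]{The twisting number of a ribbon knot can exceed its doubly slice genus by any amount}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brejevs and Feller proved that a symmetric union diagram of a knot $K$ has at least $\gd(K)$ twist regions, where $\gd$ is the doubly slice genus. We give two further lower bounds for the twisting number, from Casson--Gordon signatures and from knot Floer homology. Each is sharp, and unbounded on doubly slice knots. We show that every pair $m\leq n$ with $1\leq n\leq\infty$ and $m$ finite occurs as the doubly slice genus and twisting number of a hyperbolic ribbon knot. We also compute the twisting numbers of $\#^N 9_{46}$ and of the $(p,1)$-cable of $J\#-J$ for every knot $J$.
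\end{abstract}
\maketitle

\section{Introduction}

All manifolds in this paper are smooth and oriented. Take a mirror-symmetric diagram of $J\#-J$ and insert vertical twists between some pairs of strands that face each other across the axis. The resulting knots are the \emph{symmetric unions} of Kinoshita--Terasaka~\cite{KT} and Lamm~\cite{Lamm}, and all of them are ribbon. The \emph{twisting number} $\tw(K)$ is the least number of twist regions in such a diagram of $K$, or $\infty$ if there is no such diagram. Boileau, Kitano and Nozaki~\cite{BKN} recently found a ribbon knot with $\tw(K)=\infty$.

For knots that are symmetric unions, lower bounds are scarce. Tanaka~\cite{Tanaka} and K\"ose~\cite{Kose} gave obstructions to having a single twist region. The main theorem of Brejevs and Feller~\cite{BF} is the inequality
\[
\gd(K)\leq\tw(K),\tag{$\dagger$}\label{eq:BF}
\]
where the \emph{doubly slice genus} $\gd(K)$ is the least genus of an unknotted surface in $S^4$ that has $K$ as its equatorial cross-section. They showed that equality holds for $\#^N 8_{20}$. To our knowledge, no symmetric union has been shown to need more than $\max\{\gd(K),2\}$ twist regions.

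\begin{probl*}
Is \eqref{eq:BF} the only relation between $\gd$ and $\tw$? In particular, which twisting numbers occur among doubly slice knots?
\end{probl*}

Our main result solves this problem completely.

\begin{thm}\label{thm:main}
Let $m\in\Z_{\geq0}$ and $n\in\Z_{\geq0}\cup\{\infty\}$. There is a ribbon knot $K$ with $\gd(K)=m$ and $\tw(K)=n$ if and only if $m\leq n$. If moreover $n\geq1$, then $K$ can be chosen to be hyperbolic.
\end{thm}

Knots with $n=0$ have the form $J\#-J$, so they are never hyperbolic.

The proof requires a lower bound that does not vanish on doubly slice knots. Write $\Sigma(K)$ for the double branched cover of $K$, and $\sigma(\Sigma(K),\chi)$ for the Casson--Gordon signature of a character $\chi\colon H_1(\Sigma(K))\to\Q/\Z$. Set
\[
\cg(K)=\min_G\Big(\max_{\chi\in G}\sigma(\Sigma(K),\chi)-\min_{\chi\in G}\sigma(\Sigma(K),\chi)\Big),
\]
where $G$ runs over the metabolisers of the linking form on the group of characters, and $\min\emptyset=\infty$.

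\begin{thm}\label{thm:cg}
Every knot satisfies $\cg(K)\leq\tw(K)$. More precisely, if $K$ has a symmetric union diagram with $t_+$ positive and $t_-$ negative twist regions, then there is a metaboliser $G$ such that
\[
-t_-\leq\sigma(\Sigma(K),\chi)\leq t_+\quad\text{for all }\chi\in G.
\]
\end{thm}

Thus \eqref{eq:BF} improves to $\max\{\gd(K),\cg(K)\}\leq\tw(K)$. Connected sums of the pretzel knots $R_k=P(3,3k,-3)$ already realise all finite pairs in Theorem~\ref{thm:main}. Note that $R_1$ is the doubly slice knot $9_{46}$.

\begin{cor}\label{cor:sums}
If $k_1,\dots,k_n\geq1$ and $K=R_{k_1}\#\cdots\#R_{k_n}$, then $\tw(K)=\cg(K)=n$. If $m$ of the $k_i$ equal $2$ and the others equal $1$, then $\gd(K)=m$. In particular, $\tw(\#^N9_{46})=N$, whereas $\gd(\#^N9_{46})=0$.
\end{cor}

\begin{proof}
Each $R_k$ has a diagram with one twist region, so $\tw(K)\leq n$. Let $H_i$ be the character group of $\Sigma(R_{k_i})$. We compute in Lemma~\ref{lem:pretzel} that $\sigma\geq1$ on $H_i\setminus\{0\}$ and that the mean of $\sigma$ over $H_i$ exceeds $1$.

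Let $G\subset\bigoplus H_i$ be a metaboliser, and let $S$ be the set of $i$ with $G\cap H_i=0$. The projection of $G$ to $H_i$ is the orthogonal complement of $G\cap H_i$, so it is all of $H_i$ for $i\in S$. Averaging over $G$, we find $\chi=(\chi_i)\in G$ with $\sum_{i\in S}\sigma(\Sigma(R_{k_i}),\chi_i)\geq|S|$. By adding elements of $G\cap H_i$, we can also make $\chi_i\neq0$ for every $i\notin S$. Then $\sigma(\Sigma(K),\chi)\geq n$. The trivial character has signature zero, so $n\leq\cg(K)\leq\tw(K)$.

For the second claim, $\gd(R_2)\leq1$ by \eqref{eq:BF}, hence $\gd(K)\leq m$. Lemma~\ref{lem:pretzel} also shows that the Levine--Tristram signature of $K$ at $e^{\pi i/3}$ is $\pm m$, and the Orson--Powell bound \eqref{eq:OP} below gives $\gd(K)\geq m$.
\end{proof}

The invariant $\cg$ vanishes on knots of determinant one. Our second bound, Proposition~\ref{prop:floer}, compares the knot Floer homology of a knot with that of its mirror image and has no such restriction. It gives the optimal estimate for cables in terms of the winding number.

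\begin{thm}\label{thm:cable}
If $K$ is a $(p,q)$-cable of a non-trivial knot, with winding number $p\geq2$, then $\tw(K)\geq p-1$. For every non-trivial knot $J$, the $(p,1)$-cable of $J\#-J$ is doubly slice and has twisting number exactly $p-1$.
\end{thm}

Taking $\Delta_J=1$, we see that every finite twisting number occurs among doubly slice knots with trivial Alexander polynomial.

\begin{rem}
The surgery description of $\Sigma(K)$ behind Theorem~\ref{thm:cg} was exploited by K\"ose~\cite{Kose} for one twist region. Aceto, Golla and Lecuona~\cite{AGL} used Casson--Gordon signatures to bound the fusion number. Our treatment of $n=\infty$ starts, as does~\cite{BKN}, from a degree zero map $\Sigma(K)\to\Sigma(J)$; we extract from it an obstruction in terms of Massey products. Proposition~\ref{prop:floer} is modelled on the crossing change maps of Alishahi and Eftekhary~\cite{AE}. Long arcs in the immersed curves of cables were used in~\cite{HKP,HLP} to bound fusion and unknotting numbers.
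\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{sec:background} collects notation and known facts. Theorem~\ref{thm:cg} and the computation used in Corollary~\ref{cor:sums} are in Section~\ref{sec:cg}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:cable} in Section~\ref{sec:cable}.

\section{Symmetric unions, doubly slice knots and signatures}\label{sec:background}

This section fixes our conventions. Throughout, $I=[-1,1]$, $\nu$ denotes a tubular neighbourhood, and $\overline K$ is the mirror image of $K$.

\subsection{Symmetric unions}\label{subsec:su}
Place a diagram $D$ of a knot $J$ and its reflection on the two sides of a vertical axis. Choose $t+1$ disjoint symmetric discs on the axis, each meeting the picture in a pair of vertical arcs. In one disc, replace these by two horizontal arcs. In the others, insert $n_1,\dots,n_t$ vertical half-twists. We call the resulting knot $D(n_1,\dots,n_t)$ and $J$ its \emph{partial knot}. The discs with $n_i\neq0$ are the \emph{twist regions}. We fix the sign of a half-twist so that $n$ half-twists lift to $-1/n$ surgery in the double branched cover.

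We use the following facts; see~\cite{Lamm,BF}.
\begin{enumerate}
\item We have $D(0,\dots,0)=J\#-J$, and the mirror image of $D(n_1,\dots,n_t)$ is $D(-n_1,\dots,-n_t)$.
\item The two strands of each twist region run in opposite vertical directions.
\item The twisting number is subadditive under connected sum.
\end{enumerate}
The diagram also decomposes $S^3$ as $B\cup(S^2\times I)\cup\overline B$. Here the ball $B$ meets the knot in a tangle $T$ of $t+1$ arcs, and $\overline B$ contains the mirror image of $T$. The slab $S^2\times I$ contains the twist regions and two straight strands.

\subsection{Doubly slice knots}
The doubly slice genus is subadditive under connected sum, and $K$ is \emph{doubly slice} if $\gd(K)=0$. Orson and Powell~\cite{OP} proved that the Levine--Tristram signatures satisfy
\begin{equation}\label{eq:OP}
|\sigma_\omega(K)|\leq\gd(K)\quad\text{for all }\omega\in S^1\setminus\{1\}.
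\end{equation}

Let $F$ be a Seifert surface for $K$, presented as a disc with bands whose cores close up to a geometric symplectic basis $a_1,b_1,\dots,a_g,b_g$. Suppose that $\bigcup a_i$, framed by $F$, is a $0$-framed unlink. Cutting $F$ along it exhibits $K$ as a fusion of an unlink, so $K$ is ribbon. Conversely, every ribbon knot has such a surface, obtained by desingularising a ribbon disc; see~\cite{MZ}.

If $\bigcup b_i$ is also a $0$-framed unlink, then $K$ is doubly slice (cf.~\cite{Sumners}). Indeed, consider $F\times I\subset S^3\times I\subset S^4$. Attach $3$-dimensional $2$-handles to it along the $a_i\times\{1\}$ in the upper hemisphere and along the $b_i\times\{-1\}$ in the lower one. The result is a $3$-ball whose boundary has cross-section $K$. This applies to the genus one surface of $P(q,-q,q)$ for odd $q$, whose symmetrised Seifert matrix is $\pm\left(\begin{smallmatrix}0&q\\q&0\end{smallmatrix}\right)$.

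\subsection{Casson--Gordon signatures}
Let $M$ be a closed $3$-manifold and let $\chi\colon H_1(M)\to\Q/\Z$ be a character, with associated local system $\C_\chi$. Some number $r\geq1$ of copies of $(M,\chi)$ bound a $4$-manifold $W$ over which $\chi$ extends, and
\[
\sigma(M,\chi)=\tfrac1r(\sign_\chi W-\sign W),
\]
where $\sign_\chi W$ is the signature of the intersection form on $H_2(W;\C_\chi)$. Up to an overall sign, this is the invariant of~\cite{CG}. It is additive under connected sum. If $M$ is integral $p$-surgery on a knot $K$ and $\chi$ sends the meridian to $\theta\in(0,1)$, then by~\cite[Lemma~3.1]{CG}
\begin{equation}\label{eq:CG}
\sigma(M,\chi)=\sigma_{e^{2\pi i\theta}}(K)-\operatorname{sgn}(p)+2p\,\theta(1-\theta).
\end{equation}

If $M$ is a rational homology sphere, the linking form identifies $H_1(M)$ with its character group. A \emph{metaboliser} is a subgroup equal to its own orthogonal complement. The characters that extend over a rational homology ball bounded by $M$ form a metaboliser.

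\section{Proof of Theorem~\ref{thm:cg}}\label{sec:cg}

The idea is that $\Sigma(J\#-J)$ bounds a product, on which all twisted intersection forms vanish, and that each twist region changes the framing of a single $2$-handle of this product.

\begin{prop}\label{prop:W}
Let $K=D(n_1,\dots,n_t)$ have partial knot $J$, and let $Y^\circ$ be $\Sigma(J)$ with an open ball removed. Then $\Sigma(K)$ bounds a $4$-manifold $W$ with the following properties.
\begin{enumerate}
\item $W$ is homotopy equivalent to $Y^\circ$, and $\pi_1(\Sigma(K))\to\pi_1(W)$ is onto.
\item For every character $\chi$ of $H_1(W)$, the intersection form on $H_2(W;\C_\chi)$ is the pull-back of $\operatorname{diag}(n_1,\dots,n_t)$ under a linear map to $\C^t$.
\end{enumerate}
\end{prop}

\begin{proof}
The mirror sphere cuts $(S^3,J\#-J)$ into two halves, each with double branched cover $Y^\circ$. Hence $\Sigma(J\#-J)$ is the boundary of $W_0=Y^\circ\times I$, and the reflection lifts to $r(y,s)=(y,-s)$.

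Consider the horizontal arc joining the two strands in the $i$th disc. Its left half lifts to a properly embedded arc $c_i\subset Y^\circ$, and the whole arc lifts to the circle $\gamma_i=\partial(c_i\times I)$. By the Montesinos trick, $\Sigma(K)$ is obtained by $-1/n_i$ surgery on each $\gamma_i$, where the longitude is the slope that corresponds to the horizontal tangle. This longitude is the framing induced by the disc $c_i\times I$. Indeed, both slopes are preserved by $r$, and an orientation-reversing involution of $\partial\nu\gamma_i$ preserves only one slope besides the meridian.

Let $X\subset Y^\circ$ be the exterior of the arcs $c_i$. Then $W_0$ is $X\times I$ together with $t$ $2$-handles, whose cocores are the discs $c_i\times I$. Define $W$ by adding $n_i$ to the framing of the $i$th handle. On the boundary this performs $-1/n_i$ surgery on the belt sphere $\gamma_i$, so $\partial W=\Sigma(K)$. Framings do not affect the homotopy type, so $W\simeq Y^\circ$. Moreover, $\partial W$ contains $X\times\{1\}$, whose fundamental group surjects onto $\pi_1(W)$. This proves~(1).

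Let $\widetilde W$ and $\widetilde W_0$ be the finite cyclic covers determined by $\chi$. They are obtained from $\widetilde X\times I$ by attaching $2$-handles along the same circles, which identifies their second homology groups. For a class $x$, let $x_h$ be the coefficient in $x$ of the core of a handle $h$. Adding $n$ to the framing of $h$ adds $nx_hy_h$ to the intersection number $x\cdot y$. The intersection form of the product $\widetilde W_0$ is zero. Therefore in $\widetilde W$ we have
\[
x\cdot y=\sum_{i=1}^t n_i\sum_{h}x_hy_h,
\]
where the inner sum runs over the lifts of the $i$th handle. Extend this form sesquilinearly and restrict it to the eigenspace $H_2(W;\C_\chi)\subset H_2(\widetilde W;\C)$. There, all terms $x_h\overline{y_h}$ of an inner sum are equal, which proves~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cg}]
By Proposition~\ref{prop:W}(1), $W$ is a rational homology ball. So the characters that extend over $W$ form a metaboliser $G$, and $\sigma(\Sigma(K),\chi)=\sign_\chi W$ for $\chi\in G$. By~(2), a positive definite subspace of $H_2(W;\C_\chi)$ has dimension at most $t_+$, and a negative definite one has dimension at most $t_-$.
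\end{proof}

We now carry out the computation that was used for Corollary~\ref{cor:sums}.

\begin{lemma}\label{lem:pretzel}
Let $k\geq1$. Then $H_1(\Sigma(R_k))\cong(\Z/3)^2$, every non-trivial character satisfies $\sigma(\Sigma(R_k),\chi)\geq1$, and the mean of $\sigma$ over all nine characters is $(8k+2)/9$. If $k$ is even, then $\sigma_\omega(R_k)=\pm1$ for $\omega=e^{\pi i/3}$.
\end{lemma}

\begin{proof}
The manifold $M=\Sigma(R_k)$ is surgery on a $0$-framed unknot and three of its meridians, with framings $(p_1,p_2,p_3)=(3,-3,3k)$. Its first homology has generators $h,x_1,x_2,x_3$ and relations $x_1+x_2+x_3=0$ and $h+p_jx_j=0$. These imply $3x_3=0$ and then $h=0$. So a character is a triple $(\chi_1,\chi_2,\chi_3)$ in $\frac13\Z/\Z$ with sum zero.

Let $N$ be the connected sum of the three lens spaces given by the meridians, and let $Z$ be the $2$-handle cobordism from $N$ to $M$. Its rational intersection form is $\langle-\sum1/p_j\rangle$, so $\sign Z=-1$. The attaching circle represents $x_1x_2x_3$ in $\pi_1(N)=\Z/3*\Z/3*\Z/3k$.

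Suppose $\chi\neq0$, so that at least two of the $\chi_j$ are non-zero. Let $x_j$ act on $\C$ by rotation through $2\pi\chi_j$ about a generic point. Then $x_1x_2x_3$ acts by a non-zero translation. The translation part of this action is a twisted $1$-cocycle, so the attaching circle is non-zero in $H_1(N;\C_\chi)$. It follows that $H_2(N;\C_\chi)\to H_2(Z;\C_\chi)$ is onto, and hence $\sign_\chi Z=0$. Applying \eqref{eq:CG} to the lens spaces, we get
\[
\sigma(M,\chi)=1+\sigma(N,\chi)=1+\tfrac13\delta_1-\tfrac13\delta_2+\big(\tfrac{4k}3-1\big)\delta_3,
\]
where $\delta_j=1$ if $\chi_j\neq0$ and $\delta_j=0$ otherwise. This is at least $1$, because at least two of the $\delta_j$ equal $1$. Each $\delta_j$ equals $1$ for six characters, which gives the mean.

For the last claim, apply Seifert's algorithm to $P(3,2j,-3)$. The result is a connected Seifert surface for the two-component unlink $P(3,-3)$, together with a band carrying $j$ full twists. Let $A$ and $A_j$ be the Hermitian matrices that compute $\sigma_\omega$ for the unlink and for the knot. Then $A_j$ is $A$ with one row and column added, and it differs from $A_0$ only by $\pm j|1-\omega|^2$ in the last diagonal entry. The matrix $A$ has signature $0$ and nullity $1$. The matrix $A_0$ belongs to the square knot and has nullity $2$, so it has a null vector with last coordinate $1$. Taking this as the last basis vector gives $A_j\cong A\oplus\langle\pm j|1-\omega|^2\rangle$.
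\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In view of Corollary~\ref{cor:sums}, two tasks remain: to treat $n=\infty$, and to make the examples hyperbolic.

\subsection{Infinite twisting number}
In this subsection, cohomology has coefficients in $\F_5$. Let $M$ be the double branched cover of a knot. The deck transformation preserves the orientation and acts by $-1$ on $H^1(M)$. Hence all triple cup products vanish, and by duality so does the product $H^1\times H^1\to H^2$.

For $a,b,c\in H^1(M)$ the Massey product $\langle a,b,c\rangle\in H^2(M)$ is therefore defined without indeterminacy. It is the class of $uc+av$, where $\delta u=ab$ and $\delta v=bc$ on the cochain level. If also $\delta w=cd$, then $\delta(uw)=abw-ucd$, which shows that
\begin{equation}\label{eq:juggle}
\langle a,b,c\rangle\, d=a\,\langle b,c,d\rangle.
\end{equation}

Let $\Gamma$ be the group of unipotent upper triangular $4\times4$ matrices over $\F_5$. It has exponent $5$, and its centre $Z(\Gamma)\cong\F_5$ is given by the corner entry. By Dwyer~\cite{Dwyer}, if a homomorphism $\pi_1(M)\to\Gamma/Z(\Gamma)$ has superdiagonal entries $a,b,c$, then the obstruction to lifting it to $\Gamma$ is $\langle a,b,c\rangle$, up to a universal sign. In particular $\langle a,a,a\rangle=0$, since a unipotent Jordan block in $\Gamma$ has order $5$.

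\begin{defn}
A knot $K$ is \emph{obstructed} if the $5$-primary part of $H_1(\Sigma(K);\Z)$ is $(\Z/5)^4$, and every plane in $H^1(\Sigma(K))$ on which the linking form vanishes has a basis $x,y$ such that
\begin{enumerate}
\item[(a)] $\langle x,x,y\rangle\, y\neq0$, or
\item[(b)] exactly one of $\langle x,x,y\rangle$ and $\langle x,y,y\rangle$ is zero.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:obstructed}
An obstructed knot is not a symmetric union.
\end{lemma}

\begin{proof}
Suppose that $K$ is obstructed and has a partial knot $J$. Put $M=\Sigma(K)$ and $Y=\Sigma(J)$, and let $f$ be the composite $M\subset W\simeq Y^\circ\subset Y$ given by Proposition~\ref{prop:W}. It has degree zero and is onto on $H_1$, and $|H_1(M)|=|H_1(Y)|^2$. So the $5$-primary part of $H_1(Y)$ is $(\Z/5)^2$, and $\Lambda=f^*H^1(Y)$ is a plane on which the linking form vanishes. The Bockstein $H^1\to H^2$ is an isomorphism for both $M$ and $Y$. Hence $f^*$ is injective on $H^2$ as well as on $H^1$.

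Since $f$ has degree zero, no basis of $\Lambda$ satisfies~(a). Now let $x,y$ be a basis of $H^1(Y)$. By~\eqref{eq:juggle},
\[
x\langle x,x,y\rangle=\langle x,x,x\rangle y=0,\qquad
\langle x,y,y\rangle y=x\langle y,y,y\rangle=0,
\]
and $\langle x,x,y\rangle y=x\langle x,y,y\rangle$. By Poincar\'e duality in $Y$, the classes $\langle x,x,y\rangle$ and $\langle x,y,y\rangle$ are both zero or both non-zero. So no basis of $\Lambda$ satisfies~(b), a contradiction.
\end{proof}

\begin{prop}\label{prop:infinite}
There is an obstructed knot that is ribbon and doubly slice.
\end{prop}

We prescribe Massey products by tying Brunnian braids into the bands of a Seifert surface. This is an instance of the classical relation between Massey products and Milnor invariants~\cite{Porter}.

\begin{proof}
Let $F_0$ be the boundary connected sum of two copies of the genus one surface of $P(5,-5,5)$. Its basis $a_1,b_1,a_2,b_2$ is such that $a_1\cup a_2$ and $b_1\cup b_2$ are $0$-framed unlinks. The manifold $M_0=\Sigma(\partial F_0)$ is a union of two copies of the exterior of $F_0$. The meridians $\alpha_i,\beta_i$ of the bands $a_i,b_i$ in the first copy form a basis of $H_1(M_0;\Z)\cong(\Z/5)^4$. Let $e_i,f_i$ be the dual basis of $H^1(M_0)$. Up to a common unit, the linking form is given by $e_i\cdot f_j=\delta_{ij}$ and $e_i\cdot e_j=f_i\cdot f_j=0$.

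The group $\pi_1(M_0)$ maps onto the free product of two triangle groups $\langle g,h\mid g^5,h^5,(gh)^5\rangle$, inducing an isomorphism on $H_1$. As $\Gamma$ has exponent $5$, every triple $a,b,c\in H^1(M_0)$ is the superdiagonal of a homomorphism $\rho\colon\pi_1(M_0)\to\Gamma$.

\medskip
\noindent\textbf{Step 1: the knot.}
In terms of the standard pure braid generators, let $\tau=[[A_{12},A_{23}],A_{34}]$. This braid becomes trivial when any one of its four strands is deleted. Let $m_1,\dots,m_4$ be its meridians. After replacing $\tau$ by its inverse if necessary, its $0$-framed longitudes are
\begin{align*}
\ell_1&=[m_2,[m_3,m_4]],&\ell_2&=[[m_3,m_4],m_1],\\
\ell_3&=[m_4,[m_1,m_2]],&\ell_4&=[[m_1,m_2],m_3]
\end{align*}
modulo the fourth term of the lower central series.

Given any four of the meridians $\alpha_i,\beta_i$, with repetitions allowed, choose a cylinder that meets $F_0$ in four straight pieces of bands having these as oriented meridians $m_1,\dots,m_4$. Tie $\tau$ into these pieces without changing their framings. We call this a move of type $(m_1\wedge m_2,m_3\wedge m_4)$. Put
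\[
\xi_1=\alpha_1\wedge\alpha_2,\quad\xi_2=\beta_1\wedge\beta_2,\quad\eta_1=\alpha_1\wedge\beta_2,\quad\eta_2=\alpha_2\wedge\beta_1.
\]
Let $F$ be the result of five moves in disjoint cylinders, of types
\[
(\xi_1,\xi_2),\quad(\xi_1,\eta_1),\quad(\xi_2,\eta_1),\quad(\eta_1,\eta_1),\quad(\eta_2,\eta_2).
\]
Each move involves both an $a$-band and a $b$-band, so $a_1\cup a_2$ and $b_1\cup b_2$ remain $0$-framed unlinks. Hence $K=\partial F$ is ribbon and doubly slice. The Seifert form is unchanged, which identifies the first homology and linking form of $M=\Sigma(K)$ with those of $M_0$.

\medskip
\noindent\textbf{Step 2: its Massey products.}
Regard the $\xi_i$ and $\eta_i$ as linear forms on $\bigwedge^2H^1(M)$. Let $\Theta$ be the sum of $\xi\otimes\eta+\eta\otimes\xi$ over the five types $(\xi,\eta)$. We claim that, with a fixed sign,
\begin{equation}\label{eq:massey}
(\langle a,b,c\rangle\, d)[M]=\pm2\big(\Theta(a\wedge b,c\wedge d)+\Theta(b\wedge c,d\wedge a)\big).
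\end{equation}

A move replaces the exterior $N$ of the trivial braid by the exterior $N_\tau$ of $\tau$, matching meridians and longitudes. In $M_0$ this happens twice for each move, once in each copy of the exterior of $F_0$. Choose $\rho$ with superdiagonal $a,b,c$. Outside the ten replaced pieces, take the flat $\Gamma$-bundle given by $\rho$. The group $\pi_1(N_\tau)$ is free on the $m_i$, so each copy of $N_\tau$ carries a flat bundle with the holonomies $\rho(m_i)$. Its holonomy $z_i$ along $\ell_i$ is central, and equals the Lie polynomial $\ell_i$ evaluated on $a\otimes b\otimes c$.

On $\partial N_\tau$ the two bundles thus differ by the class $\zeta\in H^1(\partial N_\tau)$ with $\zeta(m_i)=0$ and $\zeta(\ell_i)=z_i$. They glue to a flat $\Gamma/Z(\Gamma)$-bundle on $M$, and the obstruction to lifting it is the Mayer--Vietoris coboundary of the classes $\zeta$. So, up to a universal sign, each piece contributes
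\[
(\zeta\, d)[\partial N_\tau]=\sum_i z_i\,d(m_i)=\Big(\sum_i\ell_i\otimes m_i\Big)(a\otimes b\otimes c\otimes d)
\]
to the left-hand side of \eqref{eq:massey}. For a move of type $(\xi,\eta)$, expanding the brackets gives
\[
\xi(a\wedge b)\eta(c\wedge d)+\eta(a\wedge b)\xi(c\wedge d)+\xi(b\wedge c)\eta(d\wedge a)+\eta(b\wedge c)\xi(d\wedge a).
\]
In the second copy the classes of all four $m_i$ change sign, so the contribution is the same. This proves \eqref{eq:massey}.

\medskip
\noindent\textbf{Step 3: the isotropic planes.}
The linking form vanishes on exactly twelve planes. They form two families, parametrised by $[s:u]\in\mathbb P^1(\F_5)$:
\[
\begin{array}{c|c|c|c}
x&y&(\xi_1,\xi_2,\eta_1,\eta_2)(x\wedge y)&\frac12\Theta(x\wedge y,x\wedge y)\\\hline
se_1+uf_2&se_2-uf_1&(s^2,u^2,0,0)&s^2u^2\\
se_1+ue_2&sf_2-uf_1&(0,0,s^2,-u^2)&s^4+u^4
\end{array}
\]
By \eqref{eq:massey}, the products $\langle x,x,y\rangle z$ and $\langle x,y,y\rangle z$ are fixed non-zero multiples of $\Theta(x\wedge y,z\wedge x)$ and $\Theta(x\wedge y,y\wedge z)$, respectively. Since $s^4+u^4\in\{1,2\}$, condition~(a) holds for all planes except those spanned by $e_1,e_2$ and by $f_1,f_2$.

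We have $\Theta(e_1\wedge e_2,\cdot)=\xi_2+\eta_1$. This form vanishes on every $e_2\wedge z$ but not on $f_2\wedge e_1$. Similarly, $\Theta(f_1\wedge f_2,\cdot)=\xi_1+\eta_1$ vanishes on every $z\wedge f_1$ but not on $f_2\wedge e_1$. So the two remaining planes satisfy~(b).
\end{proof}

\subsection{Hyperbolic examples}

\begin{prop}\label{prop:hyp}
For every ribbon knot $K$ with $1\leq\tw(K)\leq\infty$ there is a hyperbolic ribbon knot $K^*$ such that:
\begin{enumerate}
\item $\tw(K^*)\leq\tw(K)$ and $\gd(K^*)\leq\gd(K)$;
\item there is a degree one map $q\colon\Sigma(K^*)\to\Sigma(K)$ that is an isomorphism on integral homology and satisfies $\sigma(\Sigma(K^*),q^*\chi)=\sigma(\Sigma(K),\chi)$ for all $\chi$;
\item $\sigma_\omega(K^*)=\sigma_\omega(K)$ for all roots of unity $\omega\neq1$.
\end{enumerate}
\end{prop}

Granting this for the moment, we finish the proof of the main theorem.

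\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $m\leq n$ is necessary by \eqref{eq:BF}, and the unknot realises $m=n=0$. If $1\leq n<\infty$, let $K=(\#^mR_2)\#(\#^{n-m}R_1)$, so that $\cg(K)=\tw(K)=n$ by Corollary~\ref{cor:sums}. If $n=\infty$, let $K$ be the connected sum of $\#^mR_2$ and the knot from Proposition~\ref{prop:infinite}. Since $\Sigma(R_2)$ is an $\F_5$-homology sphere, this $K$ is obstructed. In both cases $K$ is ribbon and $|\sigma_\omega(K)|=\gd(K)=m$ for $\omega=e^{\pi i/3}$.

Take $K^*$ from Proposition~\ref{prop:hyp}. By (1), (3) and \eqref{eq:OP}, we have $\gd(K^*)=m$. The map $q$ preserves linking forms, signatures and Massey products. So if $n<\infty$, then $n=\cg(K^*)\leq\tw(K^*)\leq n$. If $n=\infty$, then $K^*$ is obstructed and Lemma~\ref{lem:obstructed} applies.
\end{proof}

To prove the proposition, we use Kawauchi's almost identical imitations~\cite[Theorem~1.1]{Kaw} in the following form. \emph{Let $T$ be a tangle of at least two arcs in a $3$-ball $B$. There is an involution $\iota$ of $(B,T)\times I$ such that:
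\begin{enumerate}
\item[(i)] $\iota$ is the standard reflection $(x,s)\mapsto(x,-s)$ on $\partial(B\times I)\cup(\nu T\times I)$;
\item[(ii)] for each arc $a$ of $T$, $\iota$ is conjugate to the standard reflection by a diffeomorphism isotopic to the identity relative to $\partial(B\times I)\cup(\nu(T\setminus a)\times I)$;
\item[(iii)] the fixed set of $\iota$ is a tangle $T^*$ in a ball, whose exterior $E$ is hyperbolic with totally geodesic boundary.
\end{enumerate}}
\noindent In particular, $\partial E$ is incompressible, $E$ contains no incompressible torus, and every properly embedded incompressible annulus in $E$ is boundary-parallel.

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
We first construct $K^*$, together with an incompressible surface $\Phi$ in its exterior $E(K^*)$.

\medskip
\noindent\textbf{Case 1: $\tw(K)=t$ is finite.}
Decompose a diagram with $t$ twist regions as in Subsection~\ref{subsec:su}. Take $\iota$ on $B\times I$, its mirror image on $\overline B\times I$, and the standard reflection on the rest of $S^3\times I$. Let $K^*$ be $K\times\{0\}$, viewed as a knot in the fixed $3$-sphere. It is obtained from $K$ by replacing $T$ and its mirror image by $T^*$ and its mirror image. So it is a symmetric union with $t$ twist regions.

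Let $\Phi$ consist of the two punctured spheres that bound the slab. It cuts $E(K^*)$ into two copies of $E$ and the exterior $N$ of the strands in the slab. The manifold $N$ is the boundary connected sum of a solid torus and the exteriors of the $t$ twist tangles. Hence it is a handlebody, with
\[
\pi_1(N)=\langle\mu\rangle*G_1*\dots*G_t.
\]
Here $\mu$ is a meridian of one straight strand, and $G_i$ is free on meridians of the two strands of the $i$th tangle.

Since $n_i\neq0$, the boundary circle $d_i$ of the left half of the $i$th tangle sphere does not bound a disc in the tangle exterior. So both twice-punctured halves of that sphere are $\pi_1$-injective in $G_i$. Taking free products, we see that $\Phi$ is incompressible in $N$. It is also incompressible in the copies of $E$, being an essential subsurface of their boundaries. For later use, note that the meridian of the second straight strand is conjugate to $(\mu d_1\cdots d_t)^{\pm1}$. Thus meridians of distinct strands of the slab are not conjugate in $\pi_1(N)$, even up to inversion.

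\medskip
\noindent\textbf{Case 2: $\tw(K)=\infty$.}
Choose a Seifert surface $F$ for $K$ in disc-band form such that $\bigcup a_i$ is a $0$-framed unlink. Let $B$ be the complement of a neighbourhood of the disc, and let $T$ consist of the cores of the bands, with the bands inside $\nu T$. Extend $\iota$ to $S^3\times I$ by the standard reflection, and define $K^*$ as before. Then $F\times\{0\}$ is a Seifert surface $\Phi$ for $K^*$. It cuts $E(K^*)$ into the single piece $E$, so it is incompressible. Applying~(ii) to the core of a $b$-band shows that $\bigcup a_i$ is still a $0$-framed unlink. Hence $K^*$ is ribbon.

\medskip
\noindent\textbf{The invariants.}
Take an unknotted surface in $S^4$ that meets a collar $S^3\times I$ of the equator in $K\times I$. The fixed sphere meets this surface in $K^*$, and it is isotopic to the equator by~(ii). This completes the proof of~(1).

Write $M=\Sigma(K)$ and $M^*=\Sigma(K^*)$. The involution lifts to a reflection of $M\times I$ with fixed set $M^*$. So $M\times I$ is the double, along $M^*$, of a cobordism $C$ from $M^*$ to $M\times\{1\}$. The inclusion $C\subset M\times I$ is injective on homology because $C$ is a retract, and surjective because $C\supset M\times\{1\}$. By excision and symmetry, $H_*(C,M^*)=0$. Hence the projection $q\colon M^*\to M$ is a homology isomorphism of degree one. All twisted and untwisted intersection forms of $C$ vanish, since $C$ lies in a product. This proves~(2). The same signature argument for the $0$-surgeries, combined with \eqref{eq:CG}, proves~(3).

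\medskip
\noindent\textbf{Hyperbolicity.}
The group of $K^*$ contains the closed hyperbolic surface group $\pi_1(\partial E)$, so $K^*$ is neither trivial nor a torus knot. By Thurston's theorem~\cite{Thurston}, it suffices to show that every incompressible torus $R\subset E(K^*)$ is boundary-parallel.

Call the annuli into which $\partial\Phi$ cuts $\partial E(K^*)$ \emph{tubes}. Isotope $R$ to meet $\Phi$ minimally. It cannot lie in a single piece, so $\Phi$ cuts it into incompressible annuli, none of which is parallel into $\Phi$. Such an annulus in a copy of $E$ is parallel to an annulus in $\partial E$, which must contain a tube. The cores of the tubes are essential and pairwise non-isotopic in $\partial E$, so the annulus is parallel to that tube.

In Case~1 it follows that every curve of $R\cap\Phi$ is parallel in $\Phi$ to a boundary component. Let $A$ be a component of $R\cap N$. Its two ends are freely homotopic in $N$, so they encircle the same strand and cobound an annulus $A'\subset\partial N$. The torus $A\cup A'$ lies in a handlebody and not in a ball, so it bounds a solid torus. The core of $A$ generates $H_1(E(K^*))$, and hence also the homology of this solid torus. Therefore $A$ is parallel to $A'$, and by minimality it is parallel to a tube.

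In both cases $R$ is a union of annuli parallel to tubes. So it can be isotoped into a collar of $\partial E(K^*)$, and it is boundary-parallel.
\end{proof}

\section{Proof of Theorem~\ref{thm:cable}}\label{sec:cable}

We regard $\HFK(K)$ as an $\F_2[U]$-module with its Alexander grading, in which $U$ has degree $-1$. Its isomorphism type does not depend on the orientation of $K$.

\begin{prop}\label{prop:floer}
If $\tw(K)=t<\infty$, then there are homogeneous $\F_2[U]$-linear maps
\[
\phi\colon\HFK(\overline K)\to\HFK(K),\qquad\psi\colon\HFK(K)\to\HFK(\overline K),
\]
with degrees in $[-t,0]$, such that $\psi\phi=U^t$ and $\phi\psi=U^t$.
\end{prop}

\begin{proof}
We use Zemke's functorial link cobordism maps~\cite{Zem1}. Each surface below is decorated so that one subsurface is a thin strip away from the twist regions, and its complement corresponds to the variable $U$. We need three properties.
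\begin{itemize}
\item A connected null-homologous cobordism of genus $h$ induces a map of degree $-h$, by the grading formula of~\cite{Zem2}.
\item Adding a tube away from the strip multiplies the map by $U$~\cite[Lemma~3.1]{JMZ}.
\item Blowing up away from the surface does not change the map, if $c_1$ evaluates to $\pm1$ on the exceptional sphere. This is the blow-up formula~\cite[Theorem~3.7]{OS06}. Its proof is a triangle count in a genus one summand of the Heegaard surface and is unaffected by the second basepoint.
\end{itemize}

We pass from $K$ to $\overline K$ by replacing $n_i$ with $-n_i$, one region at a time. Each step inserts full twists in two oppositely oriented strands. So it suffices to find, for two knots $K_0$ and $K_1$ related in this way, maps of degrees $0$ and $-1$ between them whose composites are both $U$.

The knots $K_0$ and $K_1$ are obtained from a two-component link $L$ by attaching bands $b_0$ and $b_1$ that differ by $k$ full twists. Label them so that $(-1)$-surgery on $k$ parallel meridians of $b_0$ turns $b_0$ into $b_1$. The trace of this surgery contains a null-homologous annulus $A$ from $K_0$ to $K_1$. Equip it with the Spin$^c$ structure whose $c_1$ is $1$ on each exceptional sphere. Let $S\subset S^3\times I$ be the genus one cobordism $K_1\to L\to K_0$ that cuts $b_1$ and then attaches $b_0$. The maps induced by $A$ and $S$ have degrees $0$ and $-1$.

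In either composite of $A$ and $S$, the $2$-handles are attached away from the bands, so we may reorder and attach them at the level of $L$. There the attaching circles bound disjoint discs that miss $L$. Hence the composite is the $k$-fold blow-up, away from the surface, of the cobordism $K_j\to L\to K_j$ that cuts $b_j$ and reattaches it. This cobordism is a product with one tube added, so it induces $U$.
\end{proof}

For cables, the two modules look very different in their top gradings.

\begin{lemma}\label{lem:cable}
Let $C$ be a knot of genus $g\geq1$ whose Hom invariant $\varepsilon(C)$ is zero, and let $K=C_{p,1}$ with $p\geq2$.
\begin{enumerate}
\item $U$ annihilates $\HFK(K)$ in all gradings $\geq pg-p+2$.
\item There is $x\in\HFK(\overline K)$ of grading $pg$ with $U^{p-1}x\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the immersed curve description of knot Floer homology~\cite{HRW,KWZ,HW}. The knot Floer complex over $\F_2[U,V]/(UV)$ is encoded by a multicurve with local systems in a cylinder, with pegs at the integer heights of a vertical line. Put the curve in minimal position with this line. Intersections between the pegs $s$ and $s+1$ give generators of grading $s$. Arcs to the right and left of the line give the horizontal and vertical arrows, respectively.

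A right arc passing the pegs $s,s-1,\dots,s-\ell+1$ contributes copies of $\F_2[U]/U^\ell$ to $\HFK$, supported in exactly these gradings. Left arcs describe $\HFK$ of the mirror image in the same way. If $\varepsilon=0$, then one component is horizontal and gives the free summand, which lies in gradings $\leq0$. All other components are closed curves near the vertical line. By genus detection~\cite{OS04}, the highest peg passed by the curve of $C$ is $g$.

Hanselman and Watson~\cite[Theorem~1]{HW} obtain the curve of $C_{p,1}$ as follows. Draw copies $0,\dots,p-1$ of the curve of $C$ from left to right, with peg $s$ of copy $i$ at height $ps-i$. Join the loose ends, and slide all pegs horizontally onto one line, carrying the curves along. The horizontal component remains horizontal. A closed curve in copy $i$ passes to the left of the pegs of later copies and to the right of the pegs of earlier ones. Its vertical direction reverses only when it turns around a peg of its own copy, so no bigons with the line need to be removed.

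For (1), consider the peg $pg-i$ with $0\leq i\leq p-2$. The closed curves of later copies stay below it, and those of earlier copies pass it on the left. So only copy $i$ passes it on the right. This copy passes no higher peg, and it can pass the peg $pg-i-1$ only on the left. Thus every right arc passing the peg $pg-i$ has length one. Since $pg-p+2>0$, this proves~(1).

For (2), follow a component of the curve of $C$ over the peg $g$ and down its left side. There are two possibilities. It may continue down to the height of the peg $g-1$. Otherwise it turns up around the peg $g$, and then it must pass over that peg and descend on the left again.

If the second possibility always occurred, the component would circle the peg $g$. There would then be a generator $z$ of grading $g$ with $\partial_U\partial_Vz\neq0$, where $\partial_U$ and $\partial_V$ record the horizontal and vertical arrows of length one. But the complex lifts to a reduced complex over $\F_2[U,V]$, and the $UV$-coefficient of $\partial^2=0$ gives $\partial_U\partial_Vz=\partial_V\partial_Uz$. This is zero, because $\partial_Uz$ has grading $g+1$.

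So the first possibility occurs. In copy $0$, the corresponding segment passes the pegs $pg,pg-1,\dots,pg-p+1$ on the left, which proves~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
Let $K=C_{p,q}$ with $C$ non-trivial, and suppose that $t=\tw(K)\leq p-2$. Then $K$ is slice, so $\varepsilon(K)=0$. By~\cite[Theorem~2]{Hom}, $\varepsilon(K)$ equals $\varepsilon(C)$ if the latter is non-zero, and equals $\varepsilon(T_{p,q})$ otherwise. Hence $\varepsilon(C)=0$ and $q=\pm1$. After mirroring, we may assume that $q=1$.

Take $\phi,\psi$ from Proposition~\ref{prop:floer} and $x$ from Lemma~\ref{lem:cable}(2). The element $\phi(x)$ has grading at least $pg-t\geq pg-p+2$, so $U\phi(x)=0$ by Lemma~\ref{lem:cable}(1). Therefore
\[
U^{t+1}x=\psi(U\phi(x))=0.
\]
Since $t+1\leq p-1$, this contradicts the choice of $x$. Thus $\tw(K)\geq p-1$.

Now let $K=(J\#-J)_{p,1}$. A symmetric diagram of $J\#-J$ has writhe zero, and its blackboard $p$-parallel crosses the axis in two bundles of $p$ strands. On the axis, insert the braid generators $\sigma_i$ with $i$ odd into the first bundle, and those with $i$ even into the second. Their product is conjugate to $\sigma_1\cdots\sigma_{p-1}$, so we obtain a diagram of $K$. It is symmetric apart from $p-1$ crossings on the axis, and exactly two further strands cross the axis. Push one of these two along the axis, over everything in its way, until it is next to the other. This creates only symmetric pairs of crossings. The left half of the diagram consists of $p$ arcs, and smoothing the $i$th axial crossing vertically joins arc $i$ to arc $i+1$. So the left half closes up to a knot, and we have a symmetric union diagram with $p-1$ twist regions.

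Finally, $J\#-J$ is doubly slice~\cite{Sumners}. That is, there are concordances from the unknot to $J\#-J$ and back whose composite is a product. Their $(p,1)$-cables are concordances from the unknot to $K$ and back with the same property, so $K$ is doubly slice.
\end{proof}

\end{document}
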